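% Claude. Autonomous unpublished manuscript
\magnification = 1200
\hsize=6truein
\hoffset=0.25truein
\parskip=\smallskipamount
\def\Tr{\mathop{\rm Tr}\nolimits}

\centerline{\bf Can the Liquid Make the Electron Fractional?}
\medskip
\bigskip
\centerline{Abstract}

{\narrower\noindent
We prove that in a lattice liquid of tightly bound atoms, even a gapless one
at low nonzero temperature, an added electron stays whole when the liquid's own
electrons are included, and that no localized excitation carries a sharp
fractional charge.\par}
\bigskip

\noindent
Maris proposed that an electron bubble in liquid helium may divide, and that
each daughter then behaves as a piece of an electron~[1]. Jackiw, Rebbi and
Schrieffer answered by computing a variance. For one electron restricted to two
states, the number $N_f$ sampled around one daughter has mean $1/2$ but
$(\Delta n)^2=1/4$, so the half is only a probability~[2]. Other discussions
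added the entanglement of the electron with the shape of the bubble~[3].

That calculation omits the electrons of the liquid. Yet in polyacetylene it is
the filled sea, sampled with a smooth function $f$, that removes the
dispersion~[4]. It is generally believed that the sea of an ordinary insulator
does nothing of the kind~[5], but the available results fall into two groups,
and neither settles the matter for a superfluid.

Those in the first group constrain the charges of excitations. They assume zero
temperature and a gap to all excitations~[6], or else that the excited state is
made from a pure vacuum by a localized unitary operator~[7]. A superfluid has no
such gap, and the second assumption is close to what one wants to prove.

The second group allows gapless neutral modes. Grover has recently proved that
the Hubbard model at strong repulsion has a charge gap, whatever its spins
do~[8]. But a charge gap does not forbid fractions, since the fractional quantum
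Hall liquids have one.

Here we settle the question for lattice liquids whose atoms are bound tightly
enough. We construct a local, integer-valued polarization, and show that in every
state below the threshold for making a further electron and ion it accounts for
all the charge except one unit, found at one place. This extends the result
of~[2] to the many-body problem, with no truncation of states and at all times.
We then show that, for a localized excitation with mean charge $\theta$ modulo
one, the dispersions of a charge measurement in the excited state and in the
vacuum add up to at least $\sqrt{\theta(1-\theta)}$, apart from explicit errors.

Let space be divided into $\Omega$ cells forming a periodic cubic lattice in $d$
dimensions, with $z=2d$ bonds at each cell. A cell has finitely many states. Its
charge $q_x$, the number of electrons less the nuclear charge, is an integer with
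$|q_x|\le\bar q$. An empty cell and a cell holding an atom are both neutral,
while an ion or a bare electron is charged. The Hamiltonian is
$$
H=\sum_x h_x+\sum_I u_I+\sum_b w_b\ ,\eqno(1)
$$
with all terms Hermitian and even in fermion operators. The term $h_x$ acts in
the cell $x$ and $u_I$ in an arbitrary set of cells $I$; both commute with every
$q_y$. They describe the binding and motion of the atoms, van der Waals forces,
and the repulsion that digs the bubble. The term $w_b$ acts on the two ends of
the bond $b$. It conserves the sum of their charges, and has no matrix elements
in which these charges stay unchanged. It moves electrons and ions, and it
ionizes atoms.

With $\pi_x$ the projector on $q_x\ne0$ and $\beta$ the inverse temperature, we
suppose that for every $x$
$$
\sum_{I\ni x}\|u_I\|\le J\ ,\qquad \sum_{b\ni x}\|w_b\|\le J\ ,\qquad
\Tr\pi_xe^{-\beta h_x}\le e^{-\beta U}\Tr e^{-\beta h_x}\ .\eqno(2)
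$$
Thus $U$ is the cost of charging an isolated cell; a chemical potential may be
included in $h_x$. Tight binding means
$$
U_*\equiv U-5000\,z^6J>0\ .\eqno(3)
$$
Nothing else is asked of $H$. Already at $w_b=0$ the class contains the hard-core
Bose gas, which is known to condense~[9].

We consider all density matrices that obey
$$
\rho\le e^{\beta\delta}\,e^{-\beta H}\big/\Tr e^{-\beta H}\ .\eqno(4)
$$
The Gibbs state has $\delta=0$. For the Gibbs state with one added electron,
$\delta$ is the free energy of that electron. At zero temperature (4) is to mean
that $\rho$ is supported on energies at most $\delta$ above the ground state, and
$U$ is a lower bound on the height of the charged levels of a cell above its
lowest level. Condition (4) is preserved in time, so if it holds for an excited
bubble it holds throughout the fission.

A simultaneous measurement of all the $q_x$ gives a snapshot, in which an added
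electron is hidden among virtual pairs. To remove these, fix an integer
$\ell\ge2$, with the side of the lattice larger than $2\ell+2$. The {\it patch\/}
of $x$ consists of the cells within $\ell$ steps of $x$, at most $V=(2\ell+1)^d$
in number. Its {\it rim\/} consists of those at exactly $\ell$ steps. A set of
bonds in the patch divides it into connected components, isolated cells included.
Call the set {\it admissible\/} if each component that misses the rim has total
charge zero. Number the bonds of the lattice and give the $i$th the length
$1+2^{-i}$. Then different sets have different lengths, and a set with fewer bonds
is shorter. Let $G_x$ be the shortest admissible set.

By minimality $G_x$ is a forest, each tree has at most one rim cell, and each tree
with a bond has a charged cell off the rim. So $G_x$ carries a unique integer
flow whose divergence equals $q$ at all cells off the rim. Orient the bonds along
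the positive axes, and let $E_b$ be the flow through $b$ in the forest of the tail
of $b$. Put
$$
\nu_x=q_x-({\rm div}\,E)_x\ .\eqno(5)
$$
The $E_b$ and $\nu_x$ are commuting observables with integer eigenvalues. Each
$E_b$ acts in a single patch, and $|E_b|\le\bar qV$,
$|\nu_x|\le K\equiv\bar q(1+zV)$. Call $x$ a {\it defect\/} of the snapshot if,
on some bond entering $x$, the forest of $x$ and the forest of the tail give
different flows. Only at a defect can $\nu_x$ differ from zero.

Our central estimate is the following. {\it Assume (1)--(4) and
$\ell\le\beta U_*/2$. For any $m$ cells at mutual distances of at least $3\ell$,
the probability that all are defects is at most $\epsilon_m^2$, where}
$$
\epsilon_m=15\,(2mV)^m\;2^{-\ell\,(1-\delta/mU_*)}\ .\eqno(6)
$$
The bound does not depend on the volume, and it is exponentially small in $\ell$
when $\delta<mU_*$. To leading order in $J/U$ this threshold is the best possible,
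since at $J=0$ an energy $mU$ can pay for $m$ separate charges. We draw the
consequences first and prove (6) afterwards.

Take any state with total charge one and $\delta<2U_*$. Because
$\sum_x\nu_x=1$, every snapshot has a defect; let $X$ be the first in some fixed
order. Except with probability $\Omega^2\epsilon_2^2$, all defects are within
$3\ell$ of $X$. This probability is smaller than any given power of $1/\Omega$
once $\ell$ is a large enough multiple of $\ln\Omega$, which is allowed at low
temperature. So the dressed electron has a position $X$, and its entire charge is
there.

There is ample room for such states. At zero temperature, (6) with $m=1$ shows
that on a large lattice every ground state is neutral. Apply this to $H$ with one
cell decoupled, a change of norm at most $2J$, and put an electron in that cell at
a cost $U_e$. It follows that the lowest level of charge one is at most $U_e+4J$
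above the ground state. When the chemical potential is chosen so that $U_e=U$,
this leaves an energy $U-O(J)$ for exciting the bubble.

Now let $N_f=\sum_xf_xq_x$, where $0\le f\le1$, with $f=1$ around one daughter
and $f=0$ around the other. Summation by parts gives the identity
$$
N_f=\sum_xf_x\nu_x+Y\ ,\qquad
Y=\sum_b\bigl(f_{{\rm tail}\,b}-f_{{\rm head}\,b}\bigr)E_b\ .\eqno(7)
$$
Say that the electron is inside if $f=1$ on all cells within $3\ell$ of $X$, and
outside if $f=0$ on all of them. Let $\eta$ be the probability that it is neither.
Smallness of $\eta$ is what it means for the electron to reside in the two
daughters. Let $Z=1$ if the electron is inside and $Z=0$ otherwise, and put
$n=\langle Z\rangle$. The first sum in (7) equals $Z$ except on the two events
just described, so the root mean square of their difference is at most
$r=3^dVK\sqrt\eta+2\Omega^2K\epsilon_2$.

Let $y_1$ and $y_0$ be the means of $Y$ given $Z=1$ and $Z=0$. The variance of
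$Z+Y$ is at least the variance of its conditional mean. Therefore the dispersion
of $N_f$ obeys
$$
\Delta n\ge|1+y_1-y_0|\,\sqrt{n(1-n)}-r\ .\eqno(8)
$$
The difference $y_1-y_0$ is the polarization charge that accompanies the electron,
and it is a sum of local terms at the places where $f$ varies. If the two
conditional distributions of charges on each patch there differ by at most
$\alpha$ in $L^1$ norm, then $|y_1-y_0|\le\alpha\bar qV\sum|\nabla f|$. For a
sampling function of size $R$ the last sum is of order $R^{d-1}$. Thus if the
electron's influence on the liquid falls off faster than $R^{1-d}/V$, and $r$
tends to zero, an equal division gives $(\Delta n)^2\ge1/4$ in the limit. The
calculation of~[2] is the special case with no virtual pairs, where $Y=0$.

One might still hope for a sharp fraction from a better measurement, or from a
bubble whose interior is not described by (1)--(4) at all. Let $B$ be a set of
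cells containing the bubble, with $|\partial B|$ bonds leaving it, and consider
any observable
$$
M=\sum_{x\in B}q_x+\sum_jM_j\ ,\eqno(9)
$$
where each $M_j$ is Hermitian and acts in one patch. The $M_j$ need not commute
with the charges or with each other. This class contains $N_f$ and all its local
corrections. Let the vacuum $\rho_0$ obey (4) with $\delta<U_*$, and calibrate $M$
so that $\langle M\rangle_0=0$.

Of the excited state we ask only that it be localized, in this sense:
$|\langle O\rangle-\langle O\rangle_0|\le\alpha\|O\|$ whenever $O$ acts in the
union of two patches, each belonging to an $M_j$ or to the tail of a bond in
$\partial B$. Put $A=\sum_j\|M_j\|+\bar qV|\partial B|$ and
$r_0=|B|K\epsilon_1$. If $\theta$ is the fractional part of $\langle M\rangle$,
the dispersions of $M$ in the two states satisfy
$$
\bigl(\Delta M+\Delta_0M+r_0+A\sqrt\alpha\,\bigr)^2
\ge\theta(1-\theta)-r_0-A\alpha\ .\eqno(10)
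$$

To see this, write $M=Z_B+Y_B$, where $Z_B=\sum_{x\in B}\nu_x$ has integer
eigenvalues. By (5), $Y_B$ is the sum of the $M_j$ and of the flux of $E$ out of
$B$, so it consists of one-patch terms of total norm at most $A$. By (6),
$\langle Z_B^2\rangle_0\le r_0^2$. Hence $|\langle Y_B\rangle_0|\le r_0$ and
$\langle Y_B^2\rangle_0^{1/2}\le\Delta_0M+r_0$. Since $Y_B^2$ involves only two
patches at a time, these bounds pass to the excited state:
$$
|\langle Y_B\rangle|\le r_0+A\alpha\ ,\qquad
\langle Y_B^2\rangle^{1/2}\le\Delta_0M+r_0+A\sqrt\alpha\ .\eqno(11)
$$
Let $Z'$ be $Z_B$ less the integer part of $\langle M\rangle$, so that
$Z'-\theta=M-\langle M\rangle-Y_B$. For an integer $Z'^2\ge Z'$, and so
$$
\theta(1-\theta)-(1-2\theta)\langle Y_B\rangle
\le\langle(Z'-\theta)^2\rangle
\le\bigl(\Delta M+\langle Y_B^2\rangle^{1/2}\bigr)^2\ .
$$
With (11), this is (10).

Inequality (10) is uniform in the volume, and $r_0$ is negligible when $\ell$ is a
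large multiple of $\ln|B|$. When also $A^2\alpha\to0$ it becomes
$\Delta M+\Delta_0M\ge\sqrt{\theta(1-\theta)}$. The constant is optimal, since an
electron shared by two bubbles at $w_b=0$ gives equality. Measurements that are
sharp in the vacuum do exist in every dimension, for $Z_B$ is itself of the form
(9). By (11), every other one agrees with it in mean square on localized states.

It remains to prove (6). We bound the amplitude for prescribed world lines by
summing over everything else and applying H\"older's inequality; this is the
method of Grover~[8], with an antecedent in~[10]. The comparison of a shortest set
of bonds with the true one comes from quantum error correction~[11], where it has
lately been extended to coherent errors~[12]. Decoders have also been used to
clean snapshots of Mott insulators and of topological phases~[13].

It suffices to treat finite $\beta$. Indeed, on a fixed lattice the
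zero-temperature hypotheses imply (2) and (4) with $U$ and $\delta$ changed by
$O(1/\beta)$, and we may let $\beta\to\infty$ at the end. Add a constant to $H$ so
that $\Tr e^{-\beta H}=1$, and write $\|T\|_p=(\Tr|T|^p)^{1/p}$. With
$\Psi=\rho^{1/2}$, an event with projector $\chi$ has probability
$\|\chi\Psi\|_2^2$.

Choose $\tau=\ell\ln2/(mU_*)$, which is less than $\beta/2$. The power
$2\tau/\beta$ is operator monotone, so (4) gives
$\|e^{\tau H}\rho^{\tau/\beta}\|\le e^{\tau\delta}$. Hence
$$
\Psi=e^{-\tau H}\Phi\ ,\qquad \|\Phi\|_p\le e^{\tau\delta}\ ,\qquad
{1\over p}={1\over2}-{\tau\over\beta}\ ,\eqno(12)
$$
where $\Phi=(e^{\tau H}\rho^{\tau/\beta})\,\rho^{1/p}$.

We also need the cost of keeping a set $S$ of cells charged. Let
$\pi_S=\prod_{x\in S}\pi_x$. Let $H_S$ be $H$ without the $w_b$ that touch $S$,
and let $H'_S$ lack the $u_I$ that touch $S$ as well. Both commute with $\pi_S$,
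and $\|H_S-H'_S\|\le J|S|$, $\|H-H'_S\|\le2J|S|$. In $H'_S$ the cells of $S$ are
isolated, so (2) gives
$$
\Tr\pi_Se^{-\beta H_S}\le e^{\beta J|S|}\Tr\pi_Se^{-\beta H'_S}
\le e^{-\beta(U-J)|S|}\Tr e^{-\beta H'_S}\le e^{-\beta(U-3J)|S|}\ .
$$
Equivalently, for $0<s\le\tau$,
$$
\|\pi_Se^{-sH_S}\|_{\beta/s}\le e^{-s(U-3J)|S|}\ .\eqno(13)
$$

Expand $e^{-\tau H}$ in powers of the $w_b$, inserting projectors on the charge
configurations. On a finite lattice this series converges absolutely. It presents
$\Psi$ as a sum over histories in a time $s$ that runs from the snapshot at $s=0$
back to $\Phi$ at $s=\tau$. A history has hops, each on some bond at some time,
and definite charges in between. A hop has four legs, namely its two cells before
and after, and at least one leg at each cell is charged.

A {\it segment\/} is a maximal interval of time during which a cell is charged and
untouched by hops. Segments and hops join into connected sets, and those that
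reach $s=0$ we call {\it clusters}. The cells where a cluster reaches $s=0$ are
its {\it ends}, and every charged cell of the snapshot is an end of just one
cluster. A cluster is {\it open\/} if it also reaches $s=\tau$, and {\it closed\/}
otherwise. Because hops conserve charge, the charges at the ends of a closed
cluster sum to zero. The bonds of its hops form a connected set containing those
ends.

We specify a cluster $\Gamma$ by its hops and by which of their legs are charged,
without recording the values of the charges. A cluster with no hops is specified
by its cell. If $\Gamma$ has $k(\Gamma)$ hops and total segment length
$|\Gamma|$, define
$$
W(\Gamma)=e^{-(U-3J)|\Gamma|}\prod_{\rm hops}\|w_b\|\ .
$$
For an unordered family ${\cal K}$ of distinct clusters, $W({\cal K})$ is the
product of the weights. Sums over clusters will include integrals over the times
of the hops.

Suppose that each history is multiplied by a number
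$\varphi=\sum_{\cal K}c({\cal K},q)$, where ${\cal K}$ runs over the subfamilies of
its clusters and $q$ is its snapshot. The resulting sum $\Psi[\varphi]$ obeys
$$
\|\Psi[\varphi]\|_2\le e^{\tau\delta}\,\|\varphi\|_W\ ,\qquad
\|\varphi\|_W\equiv\sum_{\cal K}W({\cal K})\,\max_q|c({\cal K},q)|\ .\eqno(14)
$$
For fix ${\cal K}$, and sum over the histories that contain it. Between successive
hops of ${\cal K}$ its segments occupy a fixed set $S$. The only restriction on
the rest of the history is that $S$ stays charged and no hop touches it, so an
interval of duration $s$ contributes $\pi_Se^{-sH_S}$. A hop of ${\cal K}$
contributes $-w_b$ between projectors. The coefficient $c({\cal K},q)$ acts last,
as an operator of norm $\max_q|c|$. H\"older's inequality, with (12) and (13),
now gives (14), because the reciprocal exponents add up to
$\tau/\beta+1/p=1/2$. Signs of amplitudes play no role.

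Next we sum the weights. Put $t=(2ez^2)^3$ and $\kappa=27tJ$, so that
$U-3J\ge U_*+\kappa$. (If $J=0$ there are no hops to sum over.) A cluster with an
end at $x$ and at least one hop has a spanning tree rooted at that end. Keep the
factor $e^{-\kappa s}$ only for the segments of the tree, and attach a factor $t$
to each hop. Following a segment to the next hop then gives at most
$tJ/\kappa=1/27$. Each of the three other legs of that hop is neutral, or charged
but not followed, or followed, and these data determine the cluster. The sum
$g_j$ over trees of depth at most $j$ therefore satisfies $g_0=0$ and
$g_{j+1}\le(2+g_j)^3/27$, whence $g_j\le1$. The cluster without hops adds at most
one more, and an open cluster has $|\Gamma|\ge\tau$. For the clusters with an end
at $x$ we conclude that
$$
\sum_{\rm closed}W(\Gamma)\,t^{k(\Gamma)}\le1\ ,\qquad
\sum_{\rm open}W(\Gamma)\,t^{k(\Gamma)}\le2e^{-\tau U_*}\ .\eqno(15)
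$$

We now show that a defect requires either an open cluster or many hops. Let $x$ be
a defect, and let $b=(x',x)$ be the first bond on which the forests $G=G_x$ and
$G'=G_{x'}$ give different flows. Then $b$ lies in a tree of $G$ or of $G'$. By a
fixed rule choose such a tree, and a charged cell $x_0$ of it that is off the rim.
Note that the patch of $x$ contains all cells that are off the rim in either
patch. Link two charged cells in the patch of $x$ if they lie in the same tree of
$G$, or in the same tree of $G'$, or are ends of the same cluster. Let $\Sigma$ be
the set of cells reached from $x_0$ by such links, including $x_0$, and let
${\cal K}$ be the family of their clusters.

Suppose that all clusters of ${\cal K}$ are closed, with $k$ hops in all, and let
$F$ be the set of bonds of these hops. Let $G_\Sigma$ and $G'_\Sigma$ be the
unions of the trees of $G$ and of $G'$ that meet $\Sigma$. In $G$, replace
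$G_\Sigma$ by the bonds of $F$ that lie in the patch. The new set is admissible.
Indeed, consider one of its components that misses the rim. If it contains a cell
of $\Sigma$, it contains all the bonds and ends of that cell's cluster; these ends
are in $\Sigma$ and their charges sum to zero. If it contains a charged cell
outside $\Sigma$, it contains that cell's entire tree in $G$, which is neutral and
avoids $\Sigma$. So the component is neutral. Minimality of $G$ now gives
$|G_\Sigma|\le k$, and in the same way $|G'_\Sigma|\le k$. Thus
$C=F\cup G_\Sigma\cup G'_\Sigma$ is a connected set of at most $3k$ bonds, and it
contains $b$.

The set $C$ must touch one of the two rims. Otherwise it lies within both patches,
and all trees of $G_\Sigma$ and $G'_\Sigma$ are neutral. The argument just given
then shows that $G$ stays admissible when $G_\Sigma$ is replaced by $G'_\Sigma$,
and that $G'$ stays admissible under the opposite replacement. So $G_\Sigma$ and
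$G'_\Sigma$ have equal lengths and are the same set. But then they carry the same
flow through $b$, a contradiction. Hence $\ell\le|C|\le3k$.

Let $L_x=1$ for histories in which $x$ is a defect and the family found in this
way consists of closed clusters, and $L_x=0$ for the others. The essential point
is that the forests depend only on the snapshot. Whether a given subfamily
${\cal K}$ is the one found can therefore be decided from ${\cal K}$ and $q$ alone:
one follows the links using only ${\cal K}$, and checks that every cell reached is
an end of a cluster in ${\cal K}$ and that every cluster in ${\cal K}$ is met. So
$L_x$ has the form required in (14), with $c$ equal to 0 or 1.

There are at most $z^{2j}$ connected sets $C$ of $j$ bonds containing $x$, since
each can be traced by a walk of $2j$ steps. Each has at most $j+1$ cells. The
family has at least $j/3$ hops, and each of its clusters has an end on $C$. By
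(15),
$$
\|L_x\|_W\le\sum_{j\ge\ell}z^{2j}\,t^{-j/3}\,e^{j+1}=2e\,2^{-\ell}\ .\eqno(16)
$$

The open clusters are treated by inclusion and exclusion. Let
$x_1,\ldots,x_m$ be the cells in (6). The $i$th class consists of the open
clusters with fewer than $\ell$ hops and an end in the patch of $x_i$. These
classes are disjoint, because the patches are at least $\ell$ steps apart. A
further class, labeled 0, consists of the open clusters with at least $\ell$ hops
and an end in any of the patches.

Put $\gamma=2Ve^{-\tau U_*}=2V2^{-\ell/m}$. We may assume $m\gamma\le1$. Indeed
$\epsilon_m=15(m\gamma)^me^{\tau\delta}$, and $\delta\ge0$ by the trace of (4), so
otherwise there is nothing to prove. By (15) the total weights $\omega_i$ of the
classes satisfy $\omega_i\le\gamma$ for $i\ge1$, and
$\omega_0\le m\gamma t^{-\ell}\le2^{-\ell}$.

Let $O_i=1$ if a history has a cluster of class $i$, and $O_i=0$ if not. Then
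$1-O_i$ is the sum of $(-1)^{|{\cal K}|}$ over the subfamilies in that class,
the empty one included. Therefore $\|1-O_i\|_W\le e^{\omega_i}$ and
$\|O_i\|_W\le e^{\omega_i}-1\le\omega_ie^{\omega_i}$. If $x_i$ is a defect and
$O_0=O_i=0$, no open cluster ends in its patch, and so $L_{x_i}=1$. Consequently,
for every history in which all the $x_i$ are defects,
$$
1=O_0+(1-O_0)\Bigl[\,\prod_{i=1}^mO_i
+\sum_{i=1}^mO_1\cdots O_{i-1}\,(1-O_i)\,L_{x_i}\Bigr]\ .\eqno(17)
$$
Call the right side $\varphi$, and let $\chi$ project on the snapshots in
question, so that $\chi\Psi=\chi\Psi[\varphi]$. In each product in (17) the
factors refer to disjoint classes of clusters, so their bounds multiply. Since
$\sum_{i\ge0}\omega_i\le2$, (14) and (16) give
$$
\|\chi\Psi\|_2\le e^{\tau\delta}\,e^2\bigl[1+(2V)^m+2em\bigr]\,2^{-\ell}\ .
$$
Here $1+2em\le10^m\le(2V)^m$, $2e^2<15$, and $e^{\tau\delta}=2^{\ell\delta/mU_*}$.
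This proves (6).

The picture of~[2] thus survives the inclusion of the sea. The virtual pairs
contribute a divergence, and what remains is one whole electron, in one bubble or
the other. Any fraction must reside in the polarization $Y$, and can then be seen
by local measurements in the surrounding medium. That is where the irrational
charges of~[14] would be counted. Some condition like (3) is indispensable, for
there are soluble boson models in which a half charge is sharp although nothing
local reveals it from a distance~[15].

We close with what has not been proved. The constant in (3) is very far from
optimal, and real helium, though its atoms are tightly bound, does not meet it.
We have also worked on a lattice and left out the unscreened Coulomb force, which
violates (2). The bound on the $u_I$ entered the proof of (6) only through (13), so
(6), (8) and (10) hold for any interaction that commutes with the charges and for
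which (13) can be established.
\bigskip

\frenchspacing

\item{[1]} H. Maris, {\it J. Low Temp. Phys.} {\bf120}, 173 (2000).

\item{[2]} R. Jackiw, C. Rebbi, and J.R. Schrieffer, ``Fractional Electrons in
Liquid Helium?'', cond-mat/0012370.

\item{[3]} V. Elser, cond-mat/0012311; A.I.M. Rae and W.F. Vinen, {\it J. Low
Temp. Phys.} {\bf123}, 1 (2001); B.~Altschul and C.~Rebbi, cond-mat/0211096.

\item{[4]} S. Kivelson and J.R. Schrieffer, {\it Phys. Rev. B} {\bf25}, 6447
(1982); R.~Rajaraman and J.S.~Bell, {\it Phys. Lett.} {\bf116B}, 151 (1982).

\item{[5]} D.E. Feldman and B.I. Halperin, arXiv:2102.08998, Sec.~II.

\item{[6]} M. Oshikawa and T. Senthil, {\it Phys. Rev. Lett.} {\bf96}, 060601
(2006); S.~Bachmann, A.~Bols, W.~De~Roeck, and M.~Fraas, {\it J. Math. Phys.}
{\bf62}, 011901 (2021); A.~Kapustin and N.~Sopenko, {\it J. Math. Phys.} {\bf61},
101901 (2020).

\item{[7]} S. Bachmann, J. Shapiro, and C. Tauber, ``The index of a pair of pure
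states and the interacting integer quantum Hall effect'' (2025); A.~Drouot,
arXiv:2612.10740.

\item{[8]} T. Grover, ``Rigorous lower bound on the Mott gap in the Hubbard model
on arbitrary graphs'', arXiv:2612.19847.

\item{[9]} T. Kennedy, E.H. Lieb, and B.S. Shastry, {\it Phys. Rev. Lett.}
{\bf61}, 2582 (1988).

\item{[10]} M. Aizenman, E.H. Lieb, R. Seiringer, J.P. Solovej, and J. Yngvason,
{\it Phys. Rev. A} {\bf70}, 023612 (2004).

\item{[11]} E. Dennis, A. Kitaev, A. Landahl, and J. Preskill, {\it J. Math.
Phys.} {\bf43}, 4452 (2002); A.A.~Kovalev and L.P.~Pryadko, {\it Phys. Rev. A}
{\bf87}, 020304 (2013); D.~Gottesman, {\it Quantum Inf. Comput.} {\bf14}, 1338
(2014).

\item{[12]} Z. Han, Y. Zhao, Y. Xu, Y. Wang, and Z.-W. Liu, arXiv:2609.20537;
S.~Tamiya and M.~Koashi, arXiv:2609.20708.

\item{[13]} J. Hur {\it et al.}, arXiv:2305.10592; I.~Cong {\it et al.},
arXiv:2209.12428.

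\item{[14]} L.N. Bulaevskii, C.D. Batista, M.V. Mostovoy, and D.I. Khomskii,
{\it Phys. Rev. B} {\bf78}, 024402 (2008); R.~Moessner and S.L.~Sondhi,
arXiv:1004.2154.

\item{[15]} M. Levin, F.J. Burnell, M. Koch-Janusz, and A. Stern, {\it Phys. Rev.
B} {\bf84}, 235145 (2011).

\bye
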